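\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{Example}[thm]{Example}

\title{A necessary and sufficient condition for explosion\\ of the continuous-time frog model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the continuous-time frog model on $\Z$, each site $x$ initially holds $\eta(x)$ sleeping particles, where the $\eta(x)$ are independent with law $\mu$. The particles at the origin wake up at time zero. Active particles perform independent simple symmetric random walks with jump rate one and wake the particles they meet. We determine for every $\mu$ whether infinitely many sites are visited in finite time. This happens almost surely if a deterministic series, computed recursively from the distribution function of $\mu$, converges, and almost surely does not happen if it diverges. When $n\mu((n^n,\infty))$ is eventually monotone, the condition for explosion reduces to
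\[
\sum_{n}\frac1n\bigl(1-n\mu((n^n,\infty))\bigr)_+^2<\infty .
\]
The proof rests on matching upper and lower bounds for the cost of covering an interval by random weighted intervals.
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $\Z_+=\{0,1,2,\dots\}$, and let $\mathcal A_t$ be the set of sites that active particles have reached by time $t$. An empty origin is given one particle, so that the process can start.

\begin{defi}
The frog model \emph{explodes} if $\mathcal A_t$ is infinite for some finite $t$.
\end{defi}

Shape theorems for the frog model were proved in \cite{AMP,AMPR} in discrete time and in \cite{RS} in continuous time. Bezborodov, Di Persio and Krueger \cite{fast} found that the continuous-time model explodes when the tail of $\mu$ is very heavy, and Bezborodov and Krueger \cite{BK} gave conditions for linear and for superlinear spread. Fast spread has also been studied for frogs that wake whole percolation clusters \cite{Junge} and for frogs with heavy-tailed jumps \cite{AHS}. For first passage percolation on several classes of trees, exact explosion criteria are known \cite{PP,ADGO}.

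The closest earlier result, and the strongest we know of, is due to Bezborodov, Di Persio and Kuchling \cite[Theorem 2.1]{BDK}. Let $A\colon\N\to(0,\infty)$ be non-decreasing. They show that there is no explosion if
\begin{equation}\label{old1}
\sum_z\frac1{A(z)}=\infty\quad\text{and}\quad
\sum_i\mu\Bigl(\Bigl[\,i!\,\Bigl(\sum_{z\le i}\frac1{A(z)}\Bigr)^{-i},\infty\Bigr)\Bigr)<\infty,
\end{equation}
and that there is explosion if, for some $\rho>1$,
\begin{equation}\label{old2}
\sum_z\frac1{A(z)}<\infty\quad\text{and}\quad
\sum_m\prod_{i=1}^m\mu([0,A(m)^{\rho i}])<\infty .
\end{equation}
Many laws satisfy neither condition. We close this gap with a single condition that is necessary and sufficient, without any assumption on $\mu$.

Two ideas are borrowed. The first, from \cite{BK,BDK}, is to measure delay by the dry sites of a one-sided Boolean model, a model that goes back to Lamperti \cite{Lam}. The second is to stop at the first uncovered point and use the fresh randomness to its right. It comes from the work of Janson \cite{Jan} and Kahane \cite[Chapter 11]{Kah} on random coverings and Shepp's theorem \cite{Shepp}. The new ingredients are a self-consistent definition of dry sites, a thinning of these sites that yields a matching lower bound, and the use of both half-lines.

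Section~\ref{s:results} states the results. Section~\ref{s:cover} introduces the covering problem and relates it to the frog model. Section~\ref{s:prelim} explains the idea of the proof and contains an estimate needed in both directions. Non-explosion is proved in Section~\ref{s:non} and explosion in Section~\ref{s:expl}. Section~\ref{s:cor} treats the corollaries and examples.

\section{Main results and discussion}\label{s:results}

For $s\in(0,1]$ put $u_0(s)=1$ and $m_0(s)=s$, and define successively for $n\ge1$
\begin{equation}\label{rec}
\begin{gathered}
b_n(s)=\min_{0\le j<n}\Bigl(\frac{n+j}{m_j(s)}\Bigr)^{n+j},\\
u_n(s)=u_{n-1}(s)\,\mu([0,b_n(s)]),\qquad
m_n(s)=m_{n-1}(s)+\int_0^s u_n(v)\,dv .
\end{gathered}
\end{equation}
Write $U_n=u_0+\dots+u_n$ and
\begin{equation}\label{series}
\cS(\mu)=\sum_{n=1}^\infty n\int_0^1\frac{u_n(s)^2}{U_n(s)}\,\1\{m_n(s)\le1\}\,ds .
\end{equation}

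\begin{thm}\label{main}
Let $\mu$ be any probability measure on $\Z_+$.
\begin{enumerate}
\item[(i)] If $\cS(\mu)=\infty$, then almost surely the frog model does not explode.
\item[(ii)] If $\cS(\mu)<\infty$, then almost surely the frog model explodes.
\end{enumerate}
\end{thm}

For regular tails the recursion can be eliminated. We write $x_+=x\vee0$.

\begin{cor}\label{c:reg}
Let $\varepsilon_n=1-n\mu((n^n,\infty))$.
\begin{enumerate}
\item[(i)] Suppose that $\varepsilon_n\ge\delta_n$ for large $n$, where $(\delta_n)$ is positive and non-increasing and $\sum_n\delta_n^2/n=\infty$. Then a.s.\ there is no explosion.
\item[(ii)] If $\sum_n(\varepsilon_n)_+^2/n<\infty$, then a.s.\ there is explosion.
\end{enumerate}
In particular, if $(\varepsilon_n)$ is eventually monotone, then explosion occurs if and only if $\sum_n(\varepsilon_n)_+^2/n<\infty$.
\end{cor}

For irregular tails there is a test in terms of a truncated logarithmic moment.

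\begin{cor}\label{c:mom}
Let $M(x)=\E[x\wedge\ln(\eta(0)\vee1)]$ and $\beta=\liminf_{x\to\infty}M(x)/\ln^2x$.
\begin{enumerate}
\item[(i)] If $\beta<1/4$, then a.s.\ there is no explosion.
\item[(ii)] If $\beta>1/2$, then a.s.\ there is explosion.
\end{enumerate}
\end{cor}

The following examples show in particular that neither $1/4$ nor $1/2$ can be improved.

\begin{Example}\label{e:reg}
Let $\mu$ be the law of $\lceil e^{Y\ln Y}\rceil$ with $Y\ge1$, so that $\mu((n^n,\infty))=\P\{Y>n\}$. If $\P\{Y>y\}=c/y$ for large $y$, then $\beta=c/2$, and by Corollary~\ref{c:reg} explosion occurs if and only if $c\ge1$. If $\gamma>0$ and
\[
\P\{Y>y\}=\frac1y\Bigl(1-\frac1{\ln^\gamma y}\Bigr)\quad\text{for large }y,
\]
then explosion occurs if and only if $\gamma>1/2$. For comparison, \eqref{old1} forces $\sum_i\mu([i!,\infty))<\infty$, and \eqref{old2} forces $\sum_m\prod_{i\le m}\mu([0,m^i])<\infty$. Both series diverge whenever $\P\{Y>y\}\sim c/y$ with $0<c<2$.
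\end{Example}

\begin{Example}\label{e:lac}
Fix $\theta>0$ and let $h_k=2^{2^k}$, $p_k=e^{-h_k}$ and $L_k=\theta h_{k+1}^2/p_k$. Let $\mu$ be carried by $1$ and the numbers $\lceil e^{L_k}\rceil$ for large $k$, with $\mu([e^{L_k},\infty))=p_k$. Then $\beta=\theta$. There is no explosion for $\theta<1/4$, and there is explosion for $\theta>1/4$. Yet
\begin{equation}\label{lamp}
\sum_n\prod_{i\le n}\mu([0,(i/t)^i])<\infty\qquad\text{for all }t\in(0,1]\text{ and all }\theta>0 .
\end{equation}
About $(i/t)^i$ particles are needed for one of them to travel a distance $i$ in time of order $t$. So \eqref{lamp} is the condition for one-sided Boolean percolation by steps of arbitrarily short duration, and this is not enough for explosion. The terms $m_j$ in \eqref{rec} account for the accumulation of many small delays.
\end{Example}

\section{Covering by weighted intervals}\label{s:cover}

For $a\in\Z_+$ and real $r>0$ let
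\[
w_a(r)=r\,(a\vee1)^{-1/r}.
\]
Then $w_a(r)$ is non-increasing in $a$, and $w_a(r)/r$ is non-decreasing in $r$. A step from a site $x$ to a site $z\neq x$ has \emph{cost} $w(x,z)=w_{\eta(x)}(|z-x|)$. Let $d(x,y)$ be the infimum of the total costs of finite paths from $x$ to $y$, with $d(x,x)=0$.

Intervals of sites are always intervals of integers. For intervals $I$ and $S$, let $\cC(I;S)$ be the minimum of $\sum_iw(x_i,z_i)$ over the finite families with $x_i\in S$, $x_i<z_i$ and $I\subset\bigcup_i(x_i,z_i]$. We have
\begin{equation}\label{pathcover}
d(x,y)\le\cC((x,y];[x,y)),\qquad x<y.
\end{equation}
Indeed, take an interval $(x_i,z_i]$ of the cover that contains $y$, let $x_i\to y$ be the last step, and repeat with $x_i$ in place of $y$.

The next proposition removes the random walks from the problem.

\begin{prop}\label{p:compare}
\begin{enumerate}
\item[(i)] If a.s.\ $d(0,y)\to\infty$ as $|y|\to\infty$, then a.s.\ there is no explosion.
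\item[(ii)] Suppose that there is a random path $(x_i)_{i\ge0}$, which together with $\eta$ is independent of the walks, such that a.s.\ it visits infinitely many sites and $\sum_iw(x_i,x_{i+1})<\infty$. Then a.s.\ there is explosion.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T(x,z)$ be the time from the activation of $x$ until some particle from $x$ first hits $z$. The activation time of $y$ is the infimum of the sums of $T$ along paths from $0$ to $y$. One walk hits a given site at distance $r$ by time $t$ with probability between $e^{-t}(t/2)^r/r!$ and $t^r/r!$. Hence, if $\eta(x)\ge1$, $r=|z-x|$ and $w=w(x,z)$, then
\begin{equation}\label{hit}
\P\{T(x,z)\le t\mid\eta\}\le\Bigl(\frac{et}w\Bigr)^r,\qquad
\P\{T(x,z)>t\mid\eta\}\le\exp\Bigl\{-\Bigl(\frac t{2ew}\Bigr)^r\Bigr\},
\end{equation}
the first for all $t>0$ and the second for $t\le1$.

(i) Put one particle on every empty site. This leaves $w$ unchanged and can only speed up the process. Fix $\delta\in(0,1/2)$ and call a step $(x,z)$ \emph{fast} if $T(x,z)<\delta w(x,z)/e$. Given $\eta$, this has probability at most $\delta^{|z-x|}$. For $v\ge0$ the ball $\{y:d(0,y)\le v\}$ is a finite interval, so at most $2r$ steps of length $r$ lead out of it. Let $G$ be the set of $v$ for which no step leading out of the ball is fast. Then
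\[
\P\{v\notin G\mid\eta\}\le\sum_r2r\delta^r\le8\delta .
\]
Write $|\cdot|$ for Lebesgue measure. If $|G|<\infty$, then $|[0,v]\setminus G|/v\to1$. Fatou's lemma therefore gives $\P\{|G|<\infty\}\le8\delta$.

Along a path from $0$ to $y$, the sets $[d(0,x),d(0,z))$ belonging to the steps $(x,z)$ cover $[0,d(0,y))$. Each has length at most $w(x,z)$, and if it meets $G$ the step is not fast. So the activation time of $y$ is at least $(\delta/e)|G\cap[0,d(0,y))|$. Thus explosion has probability at most $8\delta$, and $\delta$ is arbitrary.

(ii) By \eqref{hit}, $\E[T(x,z)\wedge1\mid\eta]\le8w(x,z)$. This also holds if $\eta(x)=0$, since then $w(x,z)\ge1$. Hence a.s.\ $\sum_i\bigl(T(x_i,x_{i+1})\wedge1\bigr)<\infty$, and so $\sum_{i\ge k}T(x_i,x_{i+1})<\infty$ for some $k$. By recurrence, $x_k$ is activated at a finite time.
\end{proof}

\section{Notation, preliminaries, and further discussion}\label{s:prelim}

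The letters $c,C$ denote positive constants that may depend on $\mu$ and may change from line to line. We fix an integer $i_0\ge3$ such that $t_0=2^{-i_0}$ satisfies
\[
\mu([0,1/t_0))\ge1/2 .
\]

The thresholds in \eqref{rec} are chosen so that
\begin{equation}\label{meaning}
a\le b_k(s)\quad\Longleftrightarrow\quad w_a(k+j)\ge m_j(s)\ \text{ for all }0\le j<k .
\end{equation}
Think of a site $y$ as dry at level $s$ if the sites to its left satisfy $\eta(y-k)\le b_k(s)$. Roughly, none of them can then cover $[y,y+j]$ for less than $m_j(s)$. Given that $y$ is dry, $y+i$ is dry with probability $u_i(s)$. So $m_j(s)$ is also the expected number of dry sites in $[y,y+j]$, integrated over the levels below $s$. Because these two meanings of $m_j$ agree, the cost of a cover is comparable with the number of dry sites integrated over the levels. The square in \eqref{series} appears because at each scale the process is delayed only if both half-lines are expensive.

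For $0<t\le m_n(1)$ let $s$ solve $m_n(s)=t$, and set
\[
q_n(t)=\frac{u_n(s)}{U_n(s)},\qquad Q_n(t)=\int_0^su_n(v)\,dv=\int_0^tq_n(v)\,dv,\qquad
\alpha_n=\int_0^1\Bigl(\frac{Q_n(t)}t\Bigr)^2dt .
\]
We use Hardy's inequality: $\int_0^1\bigl(t^{-1}\int_0^tg\bigr)^2dt\le4\int_0^1g^2$ for $g\ge0$.

\begin{lem}\label{l:basic}
\begin{enumerate}
\item[(a)] $m_n(s)=\int_0^sU_n$ and $1\le U_n\le n+1$. The ratio $m_n(s)/(n+1)$ is non-increasing in $n$.
\item[(b)] $b_n(s)\ge s^{-n}$. Moreover $b_n(s)$ is continuous and decreasing in $s$, and non-decreasing in $n$.
\item[(c)] $q_n(t)$ and $Q_n(t)/t$ are non-increasing in $t$, and $q_n(t)\le Q_n(t)/t\le1/(n+1)$. Both $Q_n(t)$ and $\alpha_n$ are non-increasing in $n$.
\item[(d)] $\cS(\mu)=\sum_{n\ge1}n\int_0^1q_n(t)^2dt$. This series, $\sum_nn\alpha_n$ and $\sum_k4^k\alpha_{2^k}$ converge or diverge together.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $1=u_0\ge u_1\ge\cdots$. It gives $(n+j)/m_j(s)\ge1/s$, so $b_n(s)\ge s^{-n}$, and the dependence on $s$ is clear. In passing from $b_n$ to $b_{n+1}$, the terms with $j<n$ increase. The new term, $j=n$, is at least the last term of $b_n$, because $m_n/m_{n-1}\le(n+1)/n\le(2n+1)/(2n-1)$. This proves (b). Next,
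\begin{equation}\label{qinv}
\frac1{q_n(t)}=\sum_{j=0}^n\ \prod_{j<k\le n}\frac1{\mu([0,b_k(s)])}\in[n+1,\infty]
\end{equation}
is non-decreasing in $s$. For fixed $t$, both $s$ and $u_n$ are non-increasing in $n$. These facts give (c). The formula in (d) is the substitution $t=m_n(s)$. By (c) and Hardy's inequality, $\int_0^1q_n^2\le\alpha_n\le4\int_0^1q_n^2$, and condensation completes the proof.
\end{proof}

We shall estimate the covering costs
\[
X_n=\cC((n,2n];(0,2n)),\qquad X_n'=\cC((n,2n];(-2n,2n)).
\]
The upper bound is needed for both parts of the theorem.

\begin{prop}\label{p:upper}
For $n\in\N$ and $t\in(0,1]$ we have $\E[X_n\wedge t]\le3nQ_n(t)$. Consequently
\begin{equation}\label{tail}
\P\{X_n>t/\lambda\}\le3\lambda n\,Q_n(t)/t,\qquad\lambda\ge1 .
\end{equation}
\end{prop}

\begin{proof}
Let $m_n(\sigma)=t$. For $y>n$ define
\[
f(y)=\max\{s\in(0,\sigma]:\ \eta(y-k)\le b_k(s)\text{ for }1\le k<y\}.
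\]
The maximum exists by Lemma~\ref{l:basic}(b), and $\E f(y)=\int_0^\sigma u_{y-1}\le Q_n(t)$. Let $\cF_y$ be generated by $\eta(1),\dots,\eta(y-1)$. Since $b_k$ is non-decreasing in $k$, on $\{f(y)\ge s\}$ we have $\P\{f(y+i)\ge s\mid\cF_y\}=u_i(s)$. Therefore
\begin{equation}\label{fresh}
\E\Bigl[\sum_{i=0}^jf(y+i)\Bigm|\cF_y\Bigr]\ge m_j(f(y)),\qquad j\ge0 .
\end{equation}

We build a cover from left to right, starting at $y=n+1$ and stopping once $y>2n$. If $f(y)<\sigma$, then by continuity $\eta(y-k)=b_k(f(y))$ for some $k<y$. So $w(y-k,y+j)=m_j(f(y))$ for some $j<k$. We take the first such pair $(k,j)$ and buy the interval $(y-k,y+j]$. If $f(y)=\sigma$, we set $j=n$ and pay $t=m_j(f(y))$ without buying anything. In both cases we move to $y+j+1$.

The total payment is at least $X_n\wedge t$. The event that $y$ is visited, and the value of $j$ chosen there, are $\cF_y$-measurable. The intervals $[y,y+j]$ are disjoint subsets of $(n,4n]$. By \eqref{fresh}, the expected payment is at most $\sum_{n<y\le4n}\E f(y)\le3nQ_n(t)$. Markov's inequality, applied with $t/\lambda$ in place of $t$, gives \eqref{tail}.
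\end{proof}

\section{Proof of non-explosion}\label{s:non}

The main task is to reverse Proposition~\ref{p:upper}. As in the mass distribution principle for Hausdorff measures, we look for a random measure whose mass on each interval is at most a constant times the cost of that interval. Dry sites may cluster too much for this purpose. We therefore make a site harder to keep dry when many dry sites lie just to its right, and show that its expected weight stays at least $u_n(s)/2$ (Proposition~\ref{p:mean}). This gives a lower bound at one scale (Proposition~\ref{p:lower}). We then add up the scales.

\subsection{Thinning the dry sites}

Let $K=10^{12}$. For $a\in\Z_+$ and $i\ge i_0$ define the \emph{window}
\[
B_i(a)=\{k\in\N:\ 2^{-i-1}<w_a(k)\le2^{-i}\}.
\]
If $w_a(k)\le t_0$, then $a=(k/w_a(k))^k\ge1/t_0$ and $w_a(3k/2)/w_a(k)=\frac32(k/w_a(k))^{1/3}>2$. So a non-empty window $B$ is an interval with
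\begin{equation}\label{window}
\max B<\tfrac32\min B,\qquad\text{and hence}\qquad 2(|B|-1)<k\ \text{ for all }k\in B .
\end{equation}

In this subsection $s\in(0,1]$ is fixed and omitted from the notation. The intervals
\[
I_l=\{i\in\N:\ 2^l\le U_i<2^{l+1}\},\qquad l\ge0,
\]
partition $\N$; they may be empty or infinite. For $i\in I_l$ let $\delta(i)$ be the largest $\delta\in\Z_+$ with $[i-\delta,i+\delta]\subset I_l$. Then $\delta(i)<i$, and $\delta$ takes each value at most twice on $I_l$.

We define by induction on $n$ stationary fields $(Z_n(y))_{y\in\Z}$ such that $Z_n(y)$ depends only on the values of $\eta$ in $[y-n,y+n]$. Put $Z_0=1$. Given $Z_0,\dots,Z_{n-1}$, define for $0\le j\le n$
\begin{align*}
\chi_{l,j}(y)&=\sum_{i\in I_l,\ i\le j}Z_{\delta(i)}(y+i),\\
\xi_j(y)&=\min\Bigl\{j+1,\ \frac1{U_j}\Bigl(1+\sum_{l\ge0:\ 2^l\le U_j}\max\{\chi_{l,j}(y),64\cdot2^l\}\Bigr)\Bigr\}.
\end{align*}
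The variable $\chi_{l,j}(y)$ depends only on sites in $y+I_l$, and $\xi_j(y)$ only on sites in $(y,y+2j)$. For $1\le k\le n$ let $\cK_k(y)$ be the set of those $a$ for which $k\in B_i(a)$ for some $i\ge i_0$ and
\begin{equation}\label{block}
m_J\,\xi_J(y)^2>K2^{-i},\qquad\text{where }J=|B_i(a)|-1 .
\end{equation}
By \eqref{window} we have $2J<k$, so this set is already defined and depends only on sites in $(y,y+k)$. Finally let
\begin{gather*}
D_n(y)=\{\eta(y-k)\notin\cK_k(y)\text{ for }1\le k\le n\},\qquad v_n=\P(D_n(y)),\\
Z_n(y)=\1_{D_n(y)}\min_{0\le h\le n}\frac{u_{\lfloor h/8\rfloor}}{v_h}.
\end{gather*}
Here $v_0=1$, and $v_n\ge2^{-n}$ because $\cK_k(y)\subset[1/t_0,\infty)$. This completes the induction. All these objects are jointly measurable in $s$ and $\eta$.

By construction $1=Z_0\ge Z_1\ge\cdots$ and $\E Z_n(y)\le u_{\lfloor n/8\rfloor}$. The monotonicity and the definition of $\xi_j$ give
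\begin{equation}\label{count}
1\le\xi_j(y)\le j+1,\qquad\sum_{i=0}^jZ_n(y+i)\le U_j\,\xi_j(y)\quad\text{for }n\ge j .
\end{equation}
We now omit $y$ as well.

\begin{lem}\label{l:tilt}
For all $h,j\ge0$ we have $\E[\xi_j\mid D_h]\le257$.
\end{lem}

\begin{proof}
Let $\chi_l=\sup_j\chi_{l,j}$. For non-empty $I_l$,
\[
\E\chi_l\le\sum_{i\in I_l}u_{\lfloor\delta(i)/8\rfloor}\le16\sup_{i\in I_l}U_i\le32\cdot2^l .
\]
So $G_l=\{\chi_l\le64\cdot2^l\}$ has probability at least $1/2$. Given the sites to the right of $y$, the probability of $D_h$ is $\pi=\prod_{k\le h}(1-\mu(\cK_k))$, a non-increasing function of the $\xi_J$. For fixed $l$, let $\pi'$ be obtained from $\pi$ by replacing every $\chi_{l,j}$ by zero. Then $\pi\le\pi'$, with equality on $G_l$, and $\pi'$ is independent of the sites in $y+I_l$. Hence
\[
\E[\chi_l\mid D_h]=\frac{\E[\pi\chi_l]}{\E\pi}\le\frac{\E\pi'\,\E\chi_l}{\E\pi'\,\P(G_l)}\le64\cdot2^l .
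\]
Since $\sum_{l:\,2^l\le U_j}2^l\le2U_j$, we get $\E[\xi_j\mid D_h]\le(1+256U_j)/U_j\le257$.
\end{proof}

The next lemma says that, on average, a value $a$ is forbidden at hardly more distances by \eqref{block} than by the deterministic rule $a>b_k$.

\begin{lem}\label{l:reach}
For $0\le h\le n$ and every integer $a\ge1/t_0$,
\[
\sum_{k=h+1}^n\P\{a\in\cK_k\mid D_h\}\le1+\#\{k:\ \lfloor h/8\rfloor<k\le n,\ b_k<a\}.
\]
\end{lem}

\begin{proof}
Write $w=w_a$ and $P_k=\P\{a\in\cK_k\mid D_h\}$. Let $r=\#\{k\ge1:b_k<a\}$, so that $b_k<a$ exactly when $k\le r$. The claim is trivial if $r\ge n$, so assume $r<n$.

We first show that
\begin{equation}\label{range}
P_k=0\qquad\text{for }k>4r+3 .
\end{equation}
Suppose that $a\in\cK_k$ with $k\ge4$. Then $w(k)\le1$, and \eqref{block} and \eqref{count} give $w(k)<s(J+1)^3\le sk^3$. For $k'=\lfloor k/4\rfloor$ it follows that
\[
w(k')=k'\bigl(w(k)/k\bigr)^{k/k'}\le k\bigl(w(k)/k\bigr)^4\le w(k)/k^3<s=m_0 .
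\]
By \eqref{meaning}, $b_{k'}<a$, that is, $k'\le r$. This proves \eqref{range}.

The derivative $(\ln w)'(x)=1/x+(\ln a)/x^2$ is decreasing. Define $\ell$ by $(\ln w)'(r+1)=1/\ell$, so that $0<\ell<r+1$. Then
\begin{equation}\label{deriv}
(\ln w)'(x)\ge\frac1{36\ell}\ \text{ for }x\le6(r+1),\qquad
(\ln w)'(x)\le\frac4\ell\ \text{ for }x\ge\frac{r+1}2 .
\end{equation}
Let $k\le4r+3$ belong to a window $B_i(a)$ with $J+1$ elements. By \eqref{window} this window lies below $6(r+1)$, so $J\le36\ell\ln2<25\ell$. Put $j=\lfloor\ell\rfloor\le r$. Then $J+1\le25(j+1)$. Using Lemma~\ref{l:basic}(a), and then $a\le b_{r+1}$ and \eqref{meaning}, we get
\[
m_J\le25m_j\le25w(r+1+j)\le25e\,w(r+1).
\]
Since $2^{-i}\ge w(k)$, Markov's inequality and Lemma~\ref{l:tilt} give
\[
P_k\le257\Bigl(\frac{m_J}{Kw(k)}\Bigr)^{1/2}\le\frac1{400}\Bigl(\frac{w(r+1)}{w(k)}\Bigr)^{1/2}.
\]
If $k$ belongs to no window, then $P_k=0$.

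Let $g=\lfloor\ell/2\rfloor$, so that $g\le r/2$. By \eqref{deriv}, the last square root is at most $e$ for $r-g<k\le r$, and at most $e^{-(k-r-1)/(72\ell)}$ for $r<k\le4r+3$. As $\ell<2(g+1)$,
\[
\sum_{k>r-g}P_k\le\frac{eg+1+72\ell}{400}\le g+1 .
\]
If $h\ge4r+3$, the lemma follows from \eqref{range}. Otherwise $\lfloor h/8\rfloor\le r/2\le r-g$, and
\[
\sum_{k>h}P_k\le\bigl(r-g-\lfloor h/8\rfloor\bigr)+g+1=1+r-\lfloor h/8\rfloor .\qedhere
\]
\end{proof}

\begin{prop}\label{p:mean}
For all $n\ge0$ we have $\E Z_n\ge u_n/2$.
\end{prop}

\begin{proof}
For integers $a\ge1/t_0$ let $\lambda(a)=\ln\bigl(\mu([0,a])/\mu([0,a))\bigr)$, and regard $\lambda$ as a measure. Its total mass is at most $\ln2$, and $e^{-\lambda((b,\infty))}\ge\mu([0,b])$ for all $b$. Take independent Poisson variables with means $\lambda(a)$. The largest index carrying a non-zero variable equals $a$ with probability $\mu(\{a\})$. Hence $1-\mu(\cK)\ge e^{-\lambda(\cK)}$ for every set $\cK\subset[1/t_0,\infty)$.

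For $h\le n$, Jensen's inequality and Lemma~\ref{l:reach} now give
\begin{align*}
\frac{v_n}{v_h}=\E\Bigl[\prod_{k=h+1}^n(1-\mu(\cK_k))\Bigm|D_h\Bigr]
&\ge\exp\Bigl\{-\sum_a\lambda(a)\sum_{k=h+1}^n\P\{a\in\cK_k\mid D_h\}\Bigr\}\\
&\ge\frac12\prod_{\lfloor h/8\rfloor<k\le n}\mu([0,b_k]).
\end{align*}
Multiply by $u_{\lfloor h/8\rfloor}$ and take the minimum over $h$.
\end{proof}

\subsection{A lower bound for the covering cost}

\begin{prop}\label{p:lower}
For $n\in\N$ and $t\in(0,t_0]$ we have $\E[X_n'\wedge t]\ge nQ_{4n}(t)/(32K)$.
\end{prop}

\begin{proof}
We show the level $s$ as a superscript. Let $N=4n$ and $m_N(\sigma)=t$. For $y\in(n,2n]$ and $s\le\sigma$ put
\[
g^s(y)=Z_N^s(y)\,\1\{m_{n-1}(s)\,\xi_{n-1}^s(y)^2\le Kt\},
\]
and put $g^s(y)=0$ for all other $y$. Define the random measure $\nu(B)=\sum_{y\in B}\int_0^\sigma g^s(y)\,ds$. Since $m_{n-1}(s)\le t$, Lemma~\ref{l:tilt} shows that, given $D_N^s(y)$, the indicator vanishes with probability at most $257/\sqrt K<1/2$. By Proposition~\ref{p:mean},
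\begin{equation}\label{mass}
\E\,\nu(\Z)\ge\frac n4\int_0^\sigma u_N(s)\,ds=\frac n4\,Q_N(t).
\end{equation}

Let $B$ be an interval of $J+1$ sites, $J\le N$, and let $\tau>0$. Suppose that $m_J(s)\xi_J^s(y)^2\le K\tau$ whenever $y\in B$ and $g^s(y)>0$. For each $s$ apply \eqref{count} at the leftmost such $y$, if there is one. Since $m_J'=U_J$, this gives
\begin{equation}\label{frostman}
\nu(B)\le\int_0^\sigma U_J(s)\Bigl(\frac{K\tau}{m_J(s)}\Bigr)^{1/2}\1\{m_J(s)\le K\tau\}\,ds\le2K\tau .
\end{equation}
Taking $B=(n,2n]$ and $\tau=t$, we obtain $\nu(\Z)\le2Kt$.

Now let $x\in(-2n,2n)$ and $i\ge i_0$, and suppose that $B=x+B_i(\eta(x))$ meets $(n,2n]$. Then $|B|\le N$ by \eqref{window}. If $y\in B$ and $g^s(y)>0$, then $y-x\le N$ and $D_N^s(y)$ occurs, so \eqref{block} fails for $a=\eta(x)$. Thus \eqref{frostman} gives $\nu(B)\le2K2^{-i}$. If $z>x$ and $w(x,z)\le t_0$, then $(x,z]$ is covered by the sets $x+B_i(\eta(x))$ with $i\ge i_0$ and $2^{-i}<2w(x,z)$. Therefore
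\[
\nu((x,z])\le8K\,w(x,z).
\]
When $X_n'\le t$, this applies to every interval of an optimal cover, and $\nu(\Z)\le8KX_n'$. So in all cases $\nu(\Z)\le8K(X_n'\wedge t)$, and \eqref{mass} finishes the proof.
\end{proof}

\subsection{Adding up the scales}

\begin{proof}[Proof of Theorem \ref{main}, (i)]
For $k\ge1$ and $n=2^k$, let $X_n''$ be the variable $X_n'$ computed from the reflected configuration $(\eta(-x))_x$. Put $Y_k=\min\{X_n',X_n'',1\}$. We claim that
\begin{equation}\label{additive}
\sum_{k:\ 2^{k+1}\le|y|}Y_k\le10\,d(0,y).
\end{equation}
Take a path from $0$ to $y$, and let $2n\le|y|$. The steps made up to the first exit from $(-2n,2n)$ cover $(n,2n]$ from the left or $[-2n,-n)$ from the right. This remains true if each step is shortened to length at most $4n$. So $Y_k$ is at most the sum of $w_{\eta(x)}(|z-x|\wedge4n)$ over the steps $(x,z)$ whose span meets the annulus $\{v:n<|v|\le2n\}$.

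Consider one step, of length $r$. The scales $n\le r$ charge it at most $\sum_{n\le r}(4n/r)w(x,z)\le8w(x,z)$ in total, the sum being over powers of two. Its span meets at most two annuli with $n>r$. This proves \eqref{additive}. By Proposition~\ref{p:compare}(i), it remains to show that $\sum_kY_k=\infty$ a.s.

The variables $X_n'$ and $X_n''$ have the same law and are non-increasing in $\eta$. Decreasing events of independent variables are positively correlated, by Harris's inequality \cite{Har}. Using this, Hardy's inequality, Proposition~\ref{p:lower} and the monotonicity of $Q_{4n}(t)/t$, we find
\begin{equation}\label{first}
\E Y_k\ge\int_0^1\P\{X_n'>t\}^2dt\ge\frac14\int_0^{t_0}\Bigl(\frac{\E[X_n'\wedge t]}t\Bigr)^2dt\ge c\,4^k\alpha_{2^{k+2}} .
\end{equation}
On the other hand,
\[
X_n'\le\cC((n,3n/2];(n/2,3n/2))+\cC((3n/2,2n];(n,2n)),
\]
and both terms have the law of $X_{n/2}$. Let $\bar Y_k\ge Y_k$ be the minimum of this sum, its reflection, and $1$. The sum and its reflection are independent, so \eqref{tail} gives $\E\bar Y_k\le C4^k\alpha_{2^{k-1}}$. Moreover $\bar Y_k$ depends only on the sites with $2^{k-1}<|x|<2^{k+1}$, so $\bar Y_k$ and $\bar Y_l$ are independent when $|k-l|\ge2$.

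Let $\Sigma_N=\sum_{k=0}^N4^k\alpha_{2^k}$. By Lemma~\ref{l:basic}(d), $\Sigma_N\to\infty$. For large $N$, \eqref{first} gives $\E\sum_{k\le N}Y_k\ge c\Sigma_N$, while
\[
\E\Bigl(\sum_{k\le N}Y_k\Bigr)^2\le\Bigl(\sum_{k\le N}\E\bar Y_k\Bigr)^2+3\sum_{k\le N}\E\bar Y_k\le C\Sigma_N^2 .
\]
By the Paley--Zygmund inequality, $\sum_kY_k=\infty$ with positive probability. Since $w_a(r)\to\infty$ as $r\to\infty$, changing $\eta$ at finitely many sites changes only finitely many $Y_k$. By Kolmogorov's zero-one law the probability is one.
\end{proof}

\section{Proof of explosion}\label{s:expl}

We construct a path that visits sites with more and more particles and always takes the cheaper of the two directions.

\subsection{A path through record sites}

Write $\eta(x)$ as a fixed non-increasing function of $V(x)$, where the $V(x)$ are independent and uniform on $(0,1)$, and independent of the walks. Let $\rho^+(x)$ and $\rho^-(x)$ be the distances from $x$ to the nearest site with a smaller value of $V$ on the right and on the left. Put
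\[
W^+(x)=\cC\bigl((x,x+\rho^+(x)];[x,x+\rho^+(x))\bigr),
\]
define $W^-(x)$ by reflection, and let $W(x)=W^+(x)\wedge W^-(x)$.

Let $x_0=0$ and $x_{i+1}=x_i\pm\rho^\pm(x_i)$, with the sign that attains $W(x_i)$ (plus in case of a tie). The sites $x_i$ are distinct, since $V(x_i)$ decreases. The proof of \eqref{pathcover} provides a path from $x_i$ to $x_{i+1}$ of cost at most $W(x_i)$. By Proposition~\ref{p:compare}(ii) it suffices to show that $\sum_i(W(x_i)\wedge1)<\infty$ a.s.

The intervals $(x_i-\rho^-(x_i),x_i+\rho^+(x_i))$ increase with $i$, so they all contain $0$. Summing over all sites whose interval contains $0$, and using translation invariance, we get
\begin{equation}\label{transport}
\E\sum_i(W(x_i)\wedge1)\le\E\bigl[(\rho^++\rho^-)(W\wedge1)\bigr].
\end{equation}
Here and below an omitted argument is $0$. Let $\P_p$ and $\E_p$ refer to conditioning on $V(0)=p$.

\subsection{The cost of the path}

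\begin{lem}\label{l:gap}
For $h\in\N$ and $p,t\in(0,1)$,
\[
\P_p\{\rho^+=h,\ W^+>t\}\le C\,p\,e^{-3ph/4}\,h\,\frac{Q_{\lfloor h/8\rfloor}(t)}t .
\]
\end{lem}

\begin{proof}
The event $\rho^+=h$ means that $V(h)<p$ and $V(x)>p$ for $0<x<h$. For $h<8$ the claim follows from $Q_0(t)=t$. Otherwise let $n=\lfloor h/8\rfloor$. Cover $(0,h]$ by at most $16$ intervals, namely $(0,n]$ and intervals $(y,y+n]$ with $n\le y\le h-n$. If $\rho^+=h$ and $W^+>t$, then one of the corresponding costs
\[
\cC((0,n];[0,n)),\qquad\cC((y,y+n];(y-n,y+n))
\]
exceeds $t/16$.

A cost of the second kind has the law of $X_n$. It is independent of $V(h)$ and of $h-2n$ of the sites in $(0,h)$. So its contribution to the probability is at most
\begin{equation}\label{piece}
p(1-p)^{h-2n}\,\P\{X_n>t/16\}.
\end{equation}
The first cost is independent of $V(h)$ and of $h-n$ of the sites in $(0,h)$. It also satisfies
\[
(1-p)^n\,\P_p\{\cC((0,n];[0,n))>t/16\}\le\P\{X_n>t/16\}.
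\]
Indeed, suppose that $V(1),\dots,V(n)>p$. Reset $V(n)$ to $p$, and in a cover of $(n,2n]$ replace each interval $(x,z]$ with $0<x\le n<z$ by $(n,z]$. The cost does not increase. Hence \eqref{piece} bounds the contribution of the first cost as well. Now use $h-2n\ge3h/4$ and \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (ii)]
Let $H(p,t)=\E_p[(1+p\rho^+)\1\{W^+>t\}]$. Under $\P_p$ the pairs $(\rho^+,W^+)$ and $(\rho^-,W^-)$ are independent and have the same law. Since $\rho^++\rho^-\le(1+p\rho^+)(1+p\rho^-)/p$, the right side of \eqref{transport} is at most $\int_0^1\int_0^1H(p,t)^2p^{-1}\,dp\,dt$. By Lemma~\ref{l:gap},
\[
H(p,t)\le C\sum_{h\ge1}pe^{-ph/2}\,h\,\frac{Q_{\lfloor h/8\rfloor}(t)}t .
\]
As $\sum_{h\ge1}pe^{-ph/2}\le2$, the Cauchy--Schwarz inequality yields
\[
\int_0^1\!\!\int_0^1\frac{H(p,t)^2}p\,dp\,dt
\le C\sum_{h\ge1}h^2\alpha_{\lfloor h/8\rfloor}\int_0^1e^{-ph/2}dp
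\le C\sum_{h\ge1}h\,\alpha_{\lfloor h/8\rfloor}.
\]
The last series converges by Lemma~\ref{l:basic}(d).
\end{proof}

\section{Proofs of the corollaries}\label{s:cor}

\begin{proof}[Proof of Corollary \ref{c:reg}]
(i) Let $t=m_n(s)\le t_0$ and $k\le n$. Then $b_k(s)\ge k^k$ and $b_k(s)\ge1/t_0$. So $\mu([0,b_k(s)])$ is always at least $1/2$, and it is at least $1-(1-\delta_n)/k$ once $k$ exceeds a fixed constant. By \eqref{qinv}, for large $n$,
\[
\frac1{q_n(t)}\le C\sum_{j=0}^n\Bigl(\frac{n+1}{j+1}\Bigr)^{1-\delta_n}\le\frac{C(n+1)}{\delta_n}.
\]
Thus $n\int_0^1q_n^2\ge c\delta_n^2/n$, and $\cS(\mu)=\infty$.

(ii) Let
\[
\Phi_n=\int_0^1u_n(s)\Bigl(\ln\frac1{m_n(s)}\Bigr)_+ds=\int_0^1q_n(t)\ln\frac1t\,dt ,
\]
so that $\Phi_0=1$. For $t=m_n(s)\le1$ put $\pi_n(t)=\mu((b_n(s),\infty))$. Then $u_{n-1}(s)\ge(1+\pi_n(t))u_n(s)$ and $m_{n-1}(s)=t-Q_n(t)\le te^{-q_n(t)}$. Hence
\[
\Phi_{n-1}\ge\int_0^1q_n\Bigl[(1+\pi_n)\ln\frac1t+q_n\Bigr]dt ,
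\]
and therefore
\begin{align*}
n\Phi_{n-1}-(n+1)\Phi_n&\ge\int_0^1\Bigl[nq_n^2-(1-n\pi_n)q_n\ln\frac1t\Bigr]dt\\
&\ge\frac12\int_0^1\Bigl[nq_n^2-\frac1n(1-n\pi_n)_+^2\ln^2t\Bigr]dt .
\end{align*}
Summing over $n$ gives
\begin{equation}\label{energy}
\cS(\mu)\le2+\sum_{n\ge1}\frac1n\int_0^1(1-n\pi_n(t))_+^2\ln^2t\,dt .
\end{equation}
Let $n$ be large and $\gamma_n=\ln\ln n/\ln n$; note that $\sum_n\gamma_n^2/n<\infty$. The range $t<\ln^{-2}n$ contributes $O(\gamma_n^2)$ to the integral. For $t\ge\ln^{-2}n$ take $j=\lfloor n/\ln n\rfloor$ in \eqref{rec}. By Lemma~\ref{l:basic}(a), $m_j(s)\ge t/(2\ln n)$, so
\[
\ln b_n(s)\le n\Bigl(1+\frac1{\ln n}\Bigr)\ln(4n\ln^3n)\le n'\ln n',\qquad n'=\lceil n(1+4\gamma_n)\rceil .
\]
Thus $\pi_n(t)\ge(1-\varepsilon_{n'})/n'$ and $(1-n\pi_n(t))_+\le(\varepsilon_{n'})_++5\gamma_n$. For large $n$ the map $n\mapsto n'$ is injective and $n'\le2n$. So the right side of \eqref{energy} is finite.
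\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mom}]
Write $L=\ln(\eta(0)\vee1)$.

(i) We assume $\cS(\mu)<\infty$ and show that $\beta\ge1/4$. By Lemma~\ref{l:basic}, $n^2Q_n(1)^2\le n^2\alpha_n\to0$ and
\[
m_n(1)-m_{n-1}(1)=Q_n(m_n(1))\le m_n(1)Q_n(1).
\]
Hence $\ln m_n(1)=o(\ln n)$. Take $\kappa=\frac12\ln n$ and $s=e^{-\kappa}$. Then $m_n(1)\ge nsu_n(s)=e^\kappa u_n(s)$. Since $b_k(s)\ge e^{k\kappa}$,
\[
(1-o(1))\kappa\le-\ln u_n(s)\le(1+o(1))\sum_{k\le n}\P\{L>k\kappa\}\le(1+o(1))\frac{M(n\kappa)}\kappa .
\]
So $M(\frac12n\ln n)\ge(\frac14-o(1))\ln^2n$, which gives $\beta\ge1/4$.

(ii) Choose $\delta\in(0,1/2)$ with $(1+2\delta)(1+\delta)^2<2\beta$. Let $s\le s_1$, where $s_1\le e^{-2}$ is small depending only on $\delta$. Put $\phi_k=-\ln(su_k(s))$ and $\kappa_k=\ln((k+1)/m_k(s))$, so that $\ln(1/s)\le\kappa_k\le\phi_k$. We show that $\phi_n\ge(1+\delta)\ln n$ for large $n$, uniformly in $s\le s_1$. We may assume $\phi_n\le2\ln n$.

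Let $R=\#\{k\le n:b_k(s)<\eta(0)\}$. Using $\phi_k-\phi_{k-1}\ge\P\{R\ge k\}$ and $R!\ge((R+1)/e)^R$, we get
\[
\frac{\phi_n^2}2\ge\sum_{k=1}^n\phi_{k-1}(\phi_k-\phi_{k-1})\ge\E\sum_{k=1}^R\ln\frac k{m_{k-1}(s)}\ge\E[R(\kappa_R-1)].
\]
If $R=n$, then $R(\kappa_R-1)\ge n$. If $R<n$, then $L\le\ln b_{R+1}(s)$. Taking $j=\lfloor\delta(R+1)\rfloor$ in \eqref{rec}, for which $m_j\ge\delta m_R$, we obtain
\[
L\le(1+\delta)(R+1)\bigl(\kappa_R+\ln(2/\delta)\bigr)\le(1+2\delta)(R+1)(\kappa_R-1)
\]
by the choice of $s_1$. As $\kappa_R\le2\ln n$, the two cases together give $\phi_n^2/2\ge M(n)/(1+2\delta)-2\ln n$. The claim on $\phi_n$ follows. Finally, by Lemma~\ref{l:basic}(c), for large $n$,
\[
n\int_0^1q_n^2\le Q_n(1)\le\frac{Q_n(s_1)}{s_1}\le\frac1{s_1}\int_0^{s_1}\min\Bigl\{1,\frac{n^{-1-\delta}}s\Bigr\}ds=O(n^{-1-\delta}\ln n),
\]
so $\cS(\mu)<\infty$.
\end{proof}

\begin{proof}[Verification of Example \ref{e:lac}]
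For $L_k\le x\le L_{k+1}$ we have $M(x)\ge p_kL_k=\theta h_{k+1}^2$ and $\ln x\le(1+o(1))h_{k+1}$. Also
\[
M(e^{h_{k+1}})\le1+\sum_{i\le k}p_i(L_i+1)=(\theta+o(1))h_{k+1}^2 .
\]
So $\beta=\theta$, and Corollary~\ref{c:mom} excludes explosion for $\theta<1/4$.

For $\theta>1/4$ choose $\delta>0$ with $(1-\delta)\theta>1/4$. From a site with $\eta\ge e^{L_k}$, move to the right through the consecutive sites of this kind until one with $\eta\ge e^{L_{k+1}}$ is reached, and then continue with $k+1$. Stage $k$ has on average at most $p_k/p_{k+1}$ steps. Their lengths are geometric with parameter $p_k$ and independent of their number. Since $L_k/r+(1-\delta)p_kr\ge2\sqrt{(1-\delta)p_kL_k}$, the expected cost of the stage is at most
\[
\frac{p_k}{p_{k+1}}\sum_{r\ge1}p_k(1-p_k)^{r-1}re^{-L_k/r}\le C\exp\bigl\{\bigl(1-2\sqrt{(1-\delta)\theta}\bigr)h_{k+1}\bigr\}.
\]
This is summable in $k$, and Proposition~\ref{p:compare}(ii) gives explosion.

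For \eqref{lamp}, let $r_k$ be the largest $i$ with $i\ln(i/t)<L_k$, so that $r_k\sim L_k/h_k$. The terms with $r_k\le n<r_{k+1}$ add up to at most $r_{k+1}e^{-p_kr_k}$. This is summable, because $p_kr_k\sim\theta h_{k+1}^{3/2}$ and $\ln r_{k+1}\sim h_{k+1}$.
\end{proof}

\end{document}
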